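# Exact solution of a Calogero model with a non-removable momentum dependent interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add to the Calogero model a two-body, momentum dependent, long-range interaction that no gauge transformation removes, and solve the resulting non-Hermitian $N$-body problem. The levels are those of $N$ free oscillators with frequencies $k\omega+\gamma k(k-1)/2$. The exclusion parameter therefore grows with the excitation, while the exchange exponent stays fixed. We prove that these levels exhaust the Hilbert space spectrum, locate the first exceptional point, and include spin. Up to the centre-of-mass frequency, this is the most general spectrum of a model with two-body first-order terms that is solvable in symmetric polynomials.

PACS: 03.65.-w, 05.30.Pr, 02.30.Ik

&nbsp;

The standard microscopic example of Haldane's generalized exclusion statistics (GES) [1] is the Calogero model [2,3],

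$$
H_{cs}=-\frac12\sum_i\partial_i^2+\frac{\omega^2}{2}\sum_i x_i^2+\frac g2\sum_{i\ne j}\frac1{x_{ij}^2},\tag{1}
$$

where $x_{ij}=x_i-x_j$, $\partial_i=\partial/\partial x_i$, $\omega>0$ and $N\ge2$. Basu-Mallick and Kundu [4] asked how a momentum dependent force competes with the inverse-square one. They solved

$$
H_{BK}=H_{cs}+\delta\sum_i f_i\,\partial_i,\qquad f_i=\sum_{j\ne i}\frac1{x_{ij}},\tag{2}
$$

and found that the GES parameter $\tilde\nu$ differs from the exchange exponent $\nu$. On the upper branch,

$$
\tilde\nu=\tfrac12+\sqrt{(\delta+\tfrac12)^2+g},\qquad \nu=\tilde\nu+\delta .\tag{3}
$$

It was later understood that the new term in (2) is a pure gauge [5,6]. Conjugation by $\prod_{i<j}x_{ij}^{\delta}$ turns (2) into (1) with coupling $\tilde\nu(\tilde\nu-1)$. The extensions to other root systems and to trigonometric and elliptic potentials [6,7] are also shifts of the momenta by a gradient. So is the additional term of Brihaye and Nininahazwe [8], which rescales the relative frequencies by a common factor. The pseudo-Hermitian deformations of Ref. [9] are isospectral to (1) by construction. We know of no exactly solvable two-body extension of this kind whose excitation spectrum leaves the Calogero pattern.

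Here we show that one exists. It is

$$
H=H_{BK}-\gamma\left[\sum_{i\ne j}\frac{x_ix_j}{x_{ij}}\,\partial_i-\nu\sum_{i\ne j}\frac{x_ix_j}{x_{ij}^2}+\omega\sum_{i<j}x_ix_j+\nu\binom N3\right].\tag{4}
$$

This Hamiltonian is $PT$ invariant, contains only one- and two-body terms, and reduces to (2) at $\gamma=0$. We assume

$$
g+\delta>-\tfrac14,\qquad 0\le\gamma<\frac{\omega}{N-1},\tag{5}
$$

which will make its Hermitian part confining. The first inequality gives $\tilde\nu>\frac12+|\delta|$, and hence $\nu>\frac12$. We work in $L^2(C)$, where $C=\{x_1>\dots>x_N\}$, with Dirichlet conditions on the walls. The following statements will be proved.

(i) The resolvent of $H$ is compact and its generalized eigenfunctions are complete. Counted with algebraic multiplicity, the spectrum consists exactly of

$$
E_{n_1\dots n_N}=\frac{N\omega}{2}\big[1+(N-1)\tilde\nu\big]+\omega\sum_i n_i+\gamma\sum_{i<j}\min(n_i,n_j),\tag{6}
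$$

with integers $0\le n_1\le\dots\le n_N$.

(ii) There are no Jordan blocks if $N\le4$, if $\gamma/\omega$ is irrational, or if $N\geq5$ and $\gamma$ is smaller than

$$
\gamma_c=\frac{2\omega}{\lfloor N(N-4)/4\rfloor}.\tag{7}
$$

At $\gamma=\gamma_c$, which satisfies (5) for $N\ge12$, Jordan blocks of arbitrarily large size occur.

(iii) For $\gamma>0$ the momentum dependent term is not a pure gauge. If also $N\ge3$, the spectrum (6) is not that of (1), of (2), or of the model of Ref. [8], for any couplings.

(iv) Up to a constant and the centre-of-mass frequency, (6) is the algebraic spectrum of every scalar Hamiltonian with kinetic term $-\frac12\nabla^2$ and two-body first-order terms that is solvable in symmetric polynomials. The potential may be arbitrary.

(v) Statement (i) extends to particles with spin, with explicit multiplicities.

We begin with the Laughlin-type function used in Ref. [4],

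$$
\psi_{gr}=\prod_{i<j}x_{ij}^{\nu}\;e^{-\frac\omega2\sum_i x_i^2},\qquad E_{gr}=\frac{N\omega}{2}\big[1+(N-1)\tilde\nu\big].\tag{8}
$$

Put $Y=\sum_{i\ne j}x_ix_j\,x_{ij}^{-1}\partial_i$. For any three particles, the cyclic sum of $x_i(x_j+x_k)/(x_{ij}x_{ik})$ equals $-1$. Indeed, it is the second divided difference of $x(s-x)$ with $s=x_i+x_j+x_k$. Hence

$$
Y\ln\psi_{gr}=\nu\sum_{i\ne j}\frac{x_ix_j}{x_{ij}^2}-\nu\binom N3-\omega\sum_{i<j}x_ix_j ,\tag{9}
$$

and the bracket in (4) equals $\psi_{gr}Y\psi_{gr}^{-1}$. The remaining terms transform as in Ref. [4], by means of $g=\nu(\nu-1-2\delta)$ and $\sum_i f_i^2=\sum_{i\ne j}x_{ij}^{-2}$. We obtain

$$
H_1\equiv\psi_{gr}^{-1}(H-E_{gr})\psi_{gr}=S+\Lambda,\qquad
S=-\tfrac12\nabla^2-\tilde\nu\sum_i f_i\partial_i,\qquad
\Lambda=\omega\sum_i x_i\partial_i-\gamma Y .\tag{10}
$$

The field $Y$ is familiar from the Sutherland operator [10] and related diffusions [11], where it accompanies the kinetic term $\sum_i x_i^2\partial_i^2$. What is new in (10) is that it accompanies the flat Laplacian.

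Let $\mathcal P$ be the space of symmetric polynomials and $\mathcal P_n$ its subspace of degree at most $n$. We use the elementary symmetric polynomials $e_k$ as coordinates, with $e_0=1$ and $e_{-1}=0$. This device goes back to Calogero's work on zeros of polynomials [12] and to Rühl and Turbiner [13]. It is applied to general pair drifts in Ref. [14].

One has $(\partial_i-\partial_j)e_k=-x_{ij}\,e_{k-2}^{(ij)}$, where the superscript means that $x_i$ and $x_j$ are omitted. Summing over pairs and using $\nabla^2e_k=0$ gives

$$
Ye_k=-\binom k2e_k,\qquad Se_k=\tilde\nu\binom{N-k+2}{2}e_{k-2}.\tag{11}
$$

Since $\Lambda$ is a derivation, it acts on $\mathcal P$ as a system of free oscillators:

$$
\Lambda=\sum_{k=1}^N\omega_k\,e_k\frac{\partial}{\partial e_k},\qquad \omega_k=k\omega+\gamma\binom k2 .\tag{12}
$$

Its eigenvectors are the monomials $e^{\mathbf m}=\prod_k e_k^{m_k}$, with eigenvalues $\varepsilon_{\mathbf m}=\sum_k m_k\omega_k$.

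The operator $S$ preserves $\mathcal P$ and lowers the degree by two. Thus $H_1$ is triangular on each $\mathcal P_n$, with diagonal entries $\varepsilon_{\mathbf m}$. Set $n_i=\sum_{k>N-i}m_k$. Then

$$
\sum_i n_i=\sum_k km_k,\qquad \sum_{i<j}\min(n_i,n_j)=\sum_i(N-i)n_i=\sum_k\binom k2m_k .
$$

Therefore $E_{gr}+\varepsilon_{\mathbf m}$ is exactly (6).

For a non-Hermitian operator this algebraic calculation could miss part of the spectrum. We now show that it does not. The domain of $H$ is

$$
\mathcal D=\{\psi\in W^{1,2}_0(C):\ H\psi\in L^2(C)\},
$$

where $W_0^{1,2}(C)$ is the Sobolev closure of $C_c^\infty(C)$ and $H\psi$ is a distribution in $C$. Because $\nu>\frac12$, every function in $\psi_{gr}\mathcal P$ has a square integrable gradient and vanishes on the walls. So $\psi_{gr}\mathcal P\subset\mathcal D$. This subspace is dense in $L^2(C)$: polynomials are dense for a weight with Gaussian decay, and they can be symmetrized.

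Write $H=-\frac12\nabla^2+B\cdot\nabla+V$, with $B_i=\sum_{j\ne i}(\delta-\gamma x_ix_j)/x_{ij}$. Direct calculation gives

$$
x\cdot B=\sum_{i<j}(\delta-\gamma x_ix_j),\qquad
\nabla\cdot B=\gamma\binom N2-\sum_{i\ne j}\frac{\delta-\gamma x_ix_j}{x_{ij}^2}.
$$

The potential $U=V-\frac12\nabla\cdot B$ of the Hermitian part is therefore

$$
U=\frac{\omega^2}{2}|x|^2-\gamma\omega\sum_{i<j}x_ix_j+\sum_{i\ne j}\frac{\frac12(g+\delta)+\gamma(\nu-\frac12)x_ix_j}{x_{ij}^2}+\text{const}.
$$

Using $x_ix_j\ge-x_{ij}^2/4$ and $2\sum_{i<j}x_ix_j\le(N-1)|x|^2$, we find

$$
U\ge\frac{\omega\,[\omega-(N-1)\gamma]}{2}|x|^2+\frac{g+\delta}{2}\sum_{i\ne j}\frac1{x_{ij}^2}-\text{const}.\tag{13}
$$

We also need the many-particle Hardy inequality [15],

$$
\frac14\int_C\sum_{i\ne j}\frac{|\phi|^2}{x_{ij}^2}\le\|\nabla\phi\|^2,\qquad \phi\in W_0^{1,2}(C).\tag{14}
$$

It follows by expanding $\|\nabla\phi-\frac12f\phi\|^2\ge0$, since $|f|^2=-\nabla\cdot f=\sum_{i\ne j}x_{ij}^{-2}$. By (5), (13) and (14), there are constants $\alpha,c>0$ such that, for $\phi\in W^{1,2}_0(C)$ of bounded support,

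$$
Q(\phi)\equiv\tfrac12\|\nabla\phi\|^2+\int U|\phi|^2\ \ge\ \alpha\big(\|\nabla\phi\|^2+\|\,|x|\phi\|^2\big)+(1-c)\|\phi\|^2 .\tag{15}
$$

Take $\psi\in\mathcal D$ and let $\chi=\chi_0(|x|/R)$, where $\chi_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Integration by parts gives

$$
\mathrm{Re}\,\langle\chi^2\psi,H\psi\rangle=Q(\chi\psi)-\int\big(\tfrac12|\nabla\chi|^2+\chi\,B\cdot\nabla\chi\big)|\psi|^2 .\tag{16}
$$

No boundary term arises. On bounded sets, $|B|^2$, $|V|$ and $|\nabla\cdot B|$ are at most a constant times $\sum x_{ij}^{-2}$. By (14), each term of the weak form of (16) is then continuous in the $W_0^{1,2}$ norm, so it suffices to check the identity on $C_c^\infty(C)$.

Only the radial component of $B$ enters $B\cdot\nabla\chi$, and $x\cdot B=O(1+|x|^2)$. The coefficient of $|\psi|^2$ in the last integral is thus bounded uniformly for $R\ge1$, and it vanishes for $|x|<R$. Letting $R\to\infty$ and using Fatou's lemma, we get

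$$
\alpha\big(\|\nabla\psi\|^2+\|\,|x|\psi\|^2\big)+\|\psi\|^2\le\mathrm{Re}\,\langle\psi,(H+c)\psi\rangle,\qquad\psi\in\mathcal D .\tag{17}
$$

It follows that $H+c$ is injective. Its range is closed, because convergence of $(H+c)\psi_n$ in $L^2$ forces convergence of $\psi_n$ in $W_0^{1,2}$. The range contains each finite-dimensional invariant space $\psi_{gr}\mathcal P_n$, so it is all of $L^2(C)$. By (17) and Rellich's theorem, $(H+c)^{-1}$ is compact.

The spectrum hence consists of isolated eigenvalues $z$, with Riesz projections $\Pi_z$ of finite rank. To identify them we use an argument known for non-symmetric Ornstein–Uhlenbeck operators [16]. The space $\Pi_z(\psi_{gr}\mathcal P)$ is dense in the finite-dimensional range of $\Pi_z$, and so equals it. Moreover $\Pi_z$ preserves each $\psi_{gr}\mathcal P_n$. Every generalized eigenfunction thus lies in $\psi_{gr}\mathcal P$, where the eigenvalues and their multiplicities have already been found. This proves (i). In particular, $\psi_{gr}$ is the nondegenerate ground state.

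To construct the excited states we examine how $S$ changes the eigenvalue of $\Lambda$. In the coordinates $e_k$,

$$
S=\sum_k(Se_k)\frac{\partial}{\partial e_k}-\frac12\sum_{k,l}\Gamma_{kl}\frac{\partial^2}{\partial e_k\partial e_l},\qquad \Gamma_{kl}=\sum_i\partial_ie_k\,\partial_ie_l .
$$

Differentiating $\prod_i(1+sx_i)=\sum_k e_ks^k$ and using partial fractions gives

$$
\sum_{k,l}\Gamma_{kl}\,s^kt^l=\frac{st}{s-t}\sum_{a,b=0}^N e_ae_b\,s^at^b\,\big[(N-a)s-(N-b)t\big].\tag{18}
$$

Thus $\Gamma_{kl}$ is a combination of products $e_ae_b$ with $a+b=k+l-2$. The terms $(a,b)=(N,0)$ and $(0,N)$ show that $e_N$ occurs in $\Gamma_{kl}$ with coefficient $-N$ whenever $k+l=N+2$.

By (11), the first-order part of $S$ strictly lowers the eigenvalue of $\Lambda$. The replacement $e_ke_l\to e_ae_b$, with $d=a-b\ge0$, changes that eigenvalue by

$$
\omega_a+\omega_b-\omega_k-\omega_l=-2\omega+\gamma\,\theta,\qquad \theta=\frac{d(d-4)-(k-l)^2}{4}-2b .\tag{19}
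$$

Here $0\le d\le N$ and $k-l\equiv d \pmod 2$. For $N\le4$ we have $\theta\le0$. For $N\ge5$ the maximum of $\theta$ is $\lfloor N(N-4)/4\rfloor$, attained only when $a=N$, $b=0$ and $|k-l|\le1$.

Consequently, if $N\le4$ or $\gamma<\gamma_c$, every term of $S$ strictly lowers the eigenvalue of $\Lambda$. We may then define the finite sum

$$
P_{\mathbf m}=\sum_{r\ge0}\big[(\varepsilon_{\mathbf m}-\Lambda)^{-1}S\big]^r\,e^{\mathbf m},\qquad \psi_{\mathbf m}=\psi_{gr}P_{\mathbf m}.\tag{20}
$$

The sum is also defined when $\gamma/\omega$ is irrational, since the denominators at step $r$ lie in $2r\omega+\gamma\mathbb Z$. Its terms $u_r$ satisfy $(\varepsilon_{\mathbf m}-\Lambda)u_r=Su_{r-1}$, so $H_1P_{\mathbf m}=\varepsilon_{\mathbf m}P_{\mathbf m}$. The $P_{\mathbf m}$ form a basis of $\mathcal P$, because $e^{\mathbf m}$ is the top-degree part of $P_{\mathbf m}$. This proves the first half of (ii).

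For example, $e_2+\tilde\nu\binom N2/(2\omega+\gamma)$ has excitation energy $2\omega+\gamma$. At $\gamma=0$, Eq. (20) becomes $e^{S/2\omega}e^{\mathbf m}$, the known map to free oscillators [4,17].

We turn to the statistics. The levels (6) can be written as

$$
E=\frac{N\omega}2+\omega\sum_i\bar n_i,\qquad \bar n_i=n_i+\sum_{j<i}\Big(\tilde\nu+\frac\gamma\omega n_j\Big).
$$

The quasi-excitation numbers obey

$$
\bar n_{i+1}-\bar n_i\ \ge\ \tilde\nu+\frac{\gamma}{\omega}\,n_i .\tag{21}
$$

The constant GES parameter of Ref. [4] is thus replaced by one that grows linearly with the level. The exchange exponent is still $\nu$, since all states carry the factor $\psi_{gr}$.

There is a simple local picture of this. Near a collision at the point $x$, Eq. (4) has the couplings $g+2\gamma\nu x^2$ and $\delta-\gamma x^2$. These give the same $\nu$ for every $x$, but the local GES parameter is $\tilde\nu+\gamma x^2$. The duality of Ref. [4] also survives. At fixed $\gamma$, all models satisfying (5) on a parabola $g+\delta(\delta+1)=\text{const}$ share $H_1$ and the spectrum.

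The level dependence in (21) is not an artefact of the labelling. The sum over eigenvalues is

$$
Z=\sum e^{-\beta E}=e^{-\beta E_{gr}}\prod_{k=1}^N\frac{1}{1-e^{-\beta\omega_k}} .\tag{22}
$$

It determines the $\omega_k$, as one sees by removing the factor with the smallest frequency repeatedly. The models (1) and (2) and that of Ref. [8] have the same form of $Z$, with frequencies $\Omega,2\omega',3\omega',\dots,N\omega'$. For $N\geq 3$, deleting $\Omega$ leaves two lowest frequencies in the ratio $3/2$. In our model with $\gamma>0$, the ratios $\omega_2/\omega_1$, $\omega_3/\omega_1$ and $\omega_3/\omega_2$ all exceed $3/2$, so no deletion achieves this. Furthermore,

$$
\partial_jB_i-\partial_iB_j=-\gamma\,\frac{x_i+x_j}{x_i-x_j}.\tag{23}
$$

Conjugation by a function changes $B$ only by a gradient, and so cannot remove it. This proves (iii).

Whenever (20) is defined, the model has $N$ commuting conserved operators. Let $\mathcal S$ be the linear bijection $e^{\mathbf m}\mapsto\psi_{\mathbf m}$ from $\mathcal P$ to $\psi_{gr}\mathcal P$, and set $I_k=\mathcal S\,e_k(\partial/\partial e_k)\,\mathcal S^{-1}$. Then $H=E_{gr}+\sum_k\omega_kI_k$ on $\psi_{gr}\mathcal P$, and the joint eigenvalues $m_k$ separate the states. We do not claim that the $I_k$ are differential operators of finite order, and we have no Lax pair for $\gamma\ne0$.

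The lack of hermiticity has a real effect at $\gamma=\gamma_c$. By (18) and (19), exactly one term of $S$ then preserves the eigenvalue of $\Lambda$. It is a nonzero multiple of

$$
S_0=e_N\frac{\partial^2}{\partial e_k\partial e_l},\qquad k=\lceil N/2\rceil+1,\quad l=\lfloor N/2\rfloor+1 .
$$

All other terms lower the eigenvalue. Fix $n$ and put $\varepsilon=n(\omega_k+\omega_l)$. Let $F_{\le}$ and $F_<$ be the spans of the monomials with $\varepsilon_{\mathbf m}\le\varepsilon$ and $\varepsilon_{\mathbf m}<\varepsilon$. Both are finite-dimensional and invariant under $H_1$.

On $F_\le/F_<$ the operator $H_1-\varepsilon$ is a nonzero multiple of the nilpotent $S_0$. Since $S_0^n(e_ke_l)^n$ is a nonzero multiple of $e_N^n$, there is a Jordan block of size at least $n+1$. Finally, $\gamma_c$ satisfies (5) when $\lfloor N(N-4)/4\rfloor>2(N-1)$, that is, for $N\ge12$. This completes (ii). At this coupling no positive inner product on $\psi_{gr}\mathcal P$ can make $H$ Hermitian.

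We next ask whether other pair interactions could lead to further spectra. Consider on $C$ the operator

$$
\hat H=-\tfrac12\nabla^2+\sum_{i\ne j}a(x_i,x_j)\,\partial_i+\hat V(x_1,\dots,x_N),
$$

where $a$ is smooth off the diagonal and $\hat V$ is arbitrary. One-body first-order terms can be absorbed in $a$. Following the flag definition of exact solvability [13,18], we call $\hat H$ solvable in symmetric polynomials if, for some smooth nowhere vanishing $\varphi$, it preserves every $\varphi\,\mathcal P_n$. No product form is assumed for $\varphi$. We claim that this forces

$$
\varphi^{-1}\hat H\varphi=E-\tfrac12\nabla^2-\sum_{i\ne j}\frac{\kappa+\eta(x_i+x_j)+\gamma x_ix_j}{x_{ij}}\,\partial_i+\sum_i(\omega x_i+\sigma e_1+\tau)\,\partial_i\tag{24}
$$

for some constants $E,\kappa,\eta,\gamma,\omega,\sigma,\tau$.

Invariance of $\varphi\mathcal P_0$ gives $\varphi^{-1}\hat H\varphi=E-\frac12\nabla^2+v\cdot\nabla$, where $v_i=\sum_{j\ne i}a(x_i,x_j)-\partial_i\varphi/\varphi$. The curl $\partial_jv_i-\partial_iv_j$ therefore depends on $x_i$ and $x_j$ only.

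Since $\nabla^2e_k=0$, the functions $c_k=v\cdot\nabla e_k$ belong to $\mathcal P_k$. Apply $v\cdot\nabla$ to $\prod_j(z-x_j)$ and set $z=x_i$. This gives

$$
v_i=\frac{R_i}{\prod_{j\ne i}x_{ij}},\qquad R_i=-\sum_{k=1}^N(-1)^kc_k\,x_i^{N-k}.
$$

Thus $v$ is a rational, permutation covariant vector field, and $\deg R_i\le N$.

Let $\rho$ be the residue of $v_1$ on the hyperplane $x_1=x_2=x$. For $j\ge3$, the component $v_j$ has no pole there. Neither does $\partial_jv_1-\partial_1v_j$, since it is independent of $x_2$. Hence $\partial_j\rho=0$, and $\rho$ depends on $x$ alone. Now compare the coefficients of $x_3\cdots x_N$ in

$$
R_1(x,x,x_3,\dots,x_N)=\rho(x)\prod_{j\ge3}(x-x_j).
$$

This shows that $\rho$ is a polynomial of degree at most two, say $\rho=-(\kappa+2\eta x+\gamma x^2)$. For $N=2$ the same conclusion is immediate.

Subtracting the singular sum in (24) from $v_i$ removes all its poles. What remains is a polynomial of degree at most one that is symmetric in the other coordinates, hence of the form $\omega x_i+\sigma e_1+\tau$. This proves (24). Conversely, every operator (24) preserves all $\mathcal P_n$.

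The Laplacian and the terms with $\kappa$, $\eta$ and $\tau$ lower the degree, so they do not affect the eigenvalues. The $\sigma$ term sends $e_k$ to $\sigma(N-k+1)e_1e_{k-1}$. For $k\ge2$ this increases the number of factors in a monomial at fixed degree, and so contributes nothing to the diagonal. For $k=1$ it shifts $\omega_1$ by $N\sigma$. The eigenvalues on $\mathcal P$ are therefore $E+N\sigma m_1+\sum_k m_k\omega_k$, with $\omega_k$ as in (12). This is (iv).

Finally we include spin, an extension proposed for (2) in Ref. [4]. Give each particle $q$ internal states, let $P_{ij}$ exchange them, and put $\epsilon=\pm1$. Define

$$
H_{spin}=H+\sum_{i<j}\frac{\tilde\nu+\gamma x_ix_j}{x_{ij}^2}\,(1-\epsilon P_{ij}).\tag{25}
$$

We use the exchange operator method [19]. Let $K_{ij}$ exchange coordinates, and replace $\mathcal P$ by the spinor-valued polynomials satisfying $K_{ij}u=\epsilon P_{ij}u$. On these, the operator corresponding to $H_1$ is

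$$
-\tfrac12\nabla^2+\omega\sum_i x_i\partial_i-\sum_{i<j}(\tilde\nu+\gamma x_ix_j)\,T_{ij},\qquad T_{ij}=\frac{\partial_i-\partial_j}{x_{ij}}-\frac{1-K_{ij}}{x_{ij}^2}.
$$

It commutes with all coordinate and spin permutations. For $a\ge b$,

$$
x_ix_j\,T_{ij}\,x_i^ax_j^b=-b\,x_i^ax_j^b+\sum_{r=1}^{a-b-1}(a-b-r)\,x_i^{a-r}x_j^{b+r}.\tag{26}
$$

In particular, $T_{ij}$ preserves polynomials and lowers their degree by two.

Order the monomials $\prod_i x_i^{n_i}$ first by degree and then by $\sum_i n_i^2$. By (26) the operator is triangular, with diagonal entry $\omega\sum_i n_i+\gamma\sum_{i<j}\min(n_i,n_j)$. The levels are again (6). Suppose the distinct values among the $n_i$ occur $k_1,k_2,\dots$ times. Counting spin tensors that are symmetric or antisymmetric in each group, the sequence $(n_i)$ has multiplicity

$$
\prod_r\binom{q+k_r-1}{k_r}\quad(\epsilon=1),\qquad\qquad \prod_r\binom{q}{k_r}\quad(\epsilon=-1).
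$$

The added potential in (25) is Hermitian and bounded below by $-\frac\gamma2\binom N2$. On bounded sets it is at most a constant times $\sum x_{ij}^{-2}$ in norm. Hence (15)–(17) remain valid. The spinor polynomials times $\psi_{gr}$ are dense by the same symmetrization argument as before. The proof of (i) therefore applies unchanged, which establishes (v).

In summary, a momentum dependent pair force can change the excitation spectrum of the Calogero model without destroying its exact solvability. The resulting model has a real, completely determined spectrum, a level dependent exclusion rule with a fixed exchange exponent, and many-body exceptional points. Among scalar models with two-body first-order terms that are solvable in symmetric polynomials, $\gamma$ is the only coupling that changes the ratios of the frequencies $\omega_2,\dots,\omega_N$. It remains open whether (4) has conserved differential operators of finite order other than functions of $H$, and whether it has a periodic counterpart with a non-removable interaction.

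&nbsp;

[1] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991).

[2] F. Calogero, J. Math. Phys. **12**, 419 (1971).

[3] M. V. N. Murthy and R. Shankar, Phys. Rev. Lett. **73**, 3331 (1994); S. B. Isakov, Int. J. Mod. Phys. A **9**, 2563 (1994).

[4] B. Basu-Mallick and A. Kundu, Phys. Rev. B **62**, 9927 (2000), cond-mat/0003425.

[5] B. Basu-Mallick, T. Bhattacharyya, A. Kundu and B. P. Mandal, hep-th/0309136.

[6] A. Fring, Mod. Phys. Lett. A **21**, 691 (2006), hep-th/0511097.

[7] B. Basu-Mallick and B. P. Mandal, Phys. Lett. A **284**, 231 (2001).

[8] Y. Brihaye and A. Nininahazwe, hep-th/0311081.

[9] P. K. Ghosh, arXiv:1012.0907.

[10] B. Sutherland, Phys. Rev. A **5**, 1372 (1972).

[11] T. Assiotis and Z. S. Mirsajjadi, arXiv:2408.00717.

[12] F. Calogero, Nuovo Cimento B **43**, 177 (1978).

[13] W. Rühl and A. Turbiner, Mod. Phys. Lett. A **10**, 2213 (1995).

[14] P. Graczyk and J. Małecki, arXiv:1407.1329.

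[15] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev and J. Tidblom, J. London Math. Soc. **77**, 99 (2008).

[16] G. Metafune, D. Pallara and E. Priola, J. Funct. Anal. **196**, 40 (2002).

[17] K. Sogo, J. Phys. Soc. Jpn. **65**, 3097 (1996); N. Gurappa and P. K. Panigrahi, Phys. Rev. B **59**, R2490 (1999).

[18] A. Turbiner, hep-th/0309109.

[19] A. P. Polychronakos, Phys. Rev. Lett. **69**, 703 (1992); J. A. Minahan and A. P. Polychronakos, Phys. Lett. B **302**, 265 (1993).
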